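\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[An elementary proof of automatic continuity]{An elementary proof of automatic continuity for two-way preservers of zero products or range orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N.-C. Wong recently proved that a biseparating linear map from a $C^*$-algebra onto a Banach algebra is bounded and has semisimple range. He also proved boundedness for linear surjections of $C^*$-algebras that preserve range orthogonality in both directions. We give a short, self-contained proof of this theorem. One gliding hump argument and the closed graph theorem give boundedness in both cases, and semisimplicity is deduced afterwards. Brown's theorem on local maps, Johnson's uniqueness of norm theorem and Cohen factorization are not needed. No units are assumed.
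\end{abstract}


\maketitle

\section{Introduction}

All algebras and linear maps in this note are complex. A linear map $T:A\to B$ of algebras is \emph{biseparating} when
\begin{equation}\label{eq:bisep}
 xy=0\quad\Longleftrightarrow\quad T(x)T(y)=0\qquad(x,y\in A).
\end{equation}
A conjecture of Araujo and Jarosz \cite[Conjecture~1]{AJ} predicted, in particular, that a biseparating bijection of $C^*$-algebras is continuous. This had been verified for commutative algebras \cite{Jarosz,JW}, and was later verified for CCR algebras with Hausdorff spectrum \cite{LW} and for $W^*$- and $AW^*$-algebras \cite{LTW,LCLW}.

The parallel problem \cite[Conjecture~3.9]{survey} concerns \emph{range orthogonality}, that is, the condition
\begin{equation}\label{eq:range}
 x^*y=0\quad\Longleftrightarrow\quad T(x)^*T(y)=0\qquad(x,y\in A).
\end{equation}
Special cases were treated in \cite{Tsai,LTW,LCLW}.

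Wong \cite[Theorem~3]{Wong} has now solved both problems. He pulls the product of $B$ back to $A$ and proves it continuous by means of Brown's automatic continuity theorem for local maps \cite[Section~5]{Brown}. Under \eqref{eq:bisep} he next shows that $B$ is semisimple, using the zero product theorem of \cite{ABEV} and Cohen factorization. The boundedness of $T$ comes last, from Johnson's uniqueness of norm theorem \cite{Johnson}.

We prove the same result, Theorem~\ref{thm:main} below, in the opposite order. If the graph of $T$ is not closed, there is a nonzero hereditary subalgebra of $A$ in which \emph{every} nonzero element detects the discontinuity. A gliding hump shows that this is impossible, under either \eqref{eq:bisep} or \eqref{eq:range}. Semisimplicity is then a question about a bounded map, and a short computation answers it. The only tools are the closed graph theorem, the Gelfand theory of commutative $C^*$-algebras, and the fact that elements of the radical of a Banach algebra are quasinilpotent.

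The techniques have well-known antecedents. Lemma~\ref{lem:hump} is a form of the boundedness principle of Bade and Curtis \cite{BC}. Combining such a principle with the closed graph theorem is standard \cite{Sinclair}, and so is applying it in a commutative $C^*$-subalgebra \cite{Ringrose}. For von Neumann algebras, Brown \cite[proof of Theorem~2.1]{Brown} combines a gliding hump with a transfer along partial isometries, as we do in Case~2 below. Lemma~\ref{lem:balanced} is due to Alaminos, Bre\v sar, Extremera and Villena \cite{ABEV}. We include a proof of it, and use it only for semisimplicity. The pulled-back product and the identities \eqref{eq:star} come from Wong's argument, as does the idea of testing the radical against a positive element.

\section{Results}

Throughout, $A$ is a $C^*$-algebra and $B$ is a Banach algebra.

\begin{lemma}\label{lem:hump}
Let $S,T:A\to B$ be linear maps such that $S(x)T(y)=0$ whenever $xy=0$. Let $(x_n)$ and $(g_n)$ be sequences in $A$ with $x_ng_m=0$ for $n\ne m$. Then the map $y\mapsto S(x_n)T(g_ny)$ is bounded on $A$ for some $n$.
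\end{lemma}
\begin{proof}
Otherwise we can choose $y_n\in A$ with
\[
 \|g_ny_n\|\le 2^{-n},\qquad \|S(x_n)T(g_ny_n)\|>n\|S(x_n)\|.
\]
Put $y=\sum_m g_my_m$. Since $x_n(y-g_ny_n)=0$, we get
\[
 n\|S(x_n)\|<\|S(x_n)T(g_ny_n)\|=\|S(x_n)T(y)\|\le\|S(x_n)\|\,\|T(y)\|.
\]
This is false for $n\ge\|T(y)\|$.
\end{proof}

\begin{lemma}[\cite{ABEV}]\label{lem:balanced}
Let $\varphi:A\times A\to A$ be a bounded bilinear map such that $\varphi(x,y)=0$ whenever $xy=0$. Then $\varphi(xa,y)=\varphi(x,ay)$ for all $x,a,y\in A$.
\end{lemma}
\begin{proof}
We may assume that $a=a^*$; functions of $a$ are taken in the unitization of $A$. Given $\varepsilon>0$, choose a continuous partition of unity $(f_k)_{k\in\mathbb Z}$ on $\mathbb R$ with $f_k$ supported in $J_k=[k\varepsilon,(k+\frac32)\varepsilon]$. Only finitely many of the elements $y_k=f_k(a)y$ are nonzero. Let $y'$ and $y''$ be their sums over even and odd $k$, respectively. Then $y=y'+y''$ and $\|y'\|,\|y''\|\le\|y\|$.

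The intervals $J_k$ with $k$ even are disjoint. Let $r$ be the continuous function that equals $k\varepsilon$ on each of them and is affine on the gaps, and put $b=r(a)$. Then $\|a-b\|\le2\varepsilon$. For even $k$ we have $by_k=k\varepsilon y_k$, so $(xb-k\varepsilon x)y_k=0$ and
\[
 \varphi(xb,y_k)=k\varepsilon\,\varphi(x,y_k)=\varphi(x,by_k).
\]
Summing gives $\varphi(xb,y')=\varphi(x,by')$, and therefore
\[
 \|\varphi(xa,y')-\varphi(x,ay')\|\le4\varepsilon\|\varphi\|\,\|x\|\,\|y\|.
\]
The odd intervals give the same estimate for $y''$. Add the two estimates and let $\varepsilon\to0$.
\end{proof}

\begin{theorem}[Wong \cite{Wong}]\label{thm:main}
Let $A$ be a $C^*$-algebra, $B$ a Banach algebra, and $T:A\to B$ a surjective linear map. Assume that
\begin{enumerate}
\item[(a)] condition \eqref{eq:bisep} holds, or
\item[(b)] $B$ is a $C^*$-algebra and condition \eqref{eq:range} holds.
\end{enumerate}
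Then $T$ is a bounded bijection with bounded inverse. Moreover, in case \textup{(a)} the algebra $B$ is semisimple.
\end{theorem}
\begin{proof}
Put $S=T$ in case (a), and $S(x)=T(x^*)^*$ in case (b). In both cases $S$ is linear and
\begin{equation}\label{eq:pair}
 xy=0\quad\Longleftrightarrow\quad S(x)T(y)=0\qquad(x,y\in A).
\end{equation}
Taking $x=y^*$ shows that $T$ is injective.

\smallskip\noindent\emph{Boundedness.}
Suppose that $T$ is unbounded. By the closed graph theorem and surjectivity, there are $z\ne0$ and a sequence $y_k\to0$ in $A$ with $T(y_k)\to T(z)$. Let $D=\overline{zAz^*}$. This is a nonzero $C^*$-subalgebra with $DAD\subseteq D$. If $0\ne x\in D$, then $xz\ne0$, since otherwise $xD=0$ and $xx^*=0$. By \eqref{eq:pair}, it follows that $S(x)T(y_k)\to S(x)T(z)\ne0$. Thus
\begin{equation}\label{eq:unbounded}
 y\mapsto S(x)T(y)\ \text{ is unbounded for every nonzero }x\in D.
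\end{equation}
Let $C=C_0(\Omega)$ be a maximal commutative $C^*$-subalgebra of $D$. It is nonzero, so $\Omega\ne\emptyset$.

\smallskip\noindent\emph{Case 1: $\Omega$ is infinite.}
Like every infinite Hausdorff space, $\Omega$ contains a sequence of disjoint nonempty open sets $U_n$. Urysohn's lemma gives nonzero $x_n,g_n\in C$, vanishing off $U_n$, with $x_ng_n=x_n$. Then $x_ng_m=0$ for $n\ne m$. Also $x_n(g_ny-y)=0$, so
\[
 S(x_n)T(g_ny)=S(x_n)T(y)\qquad(y\in A).
\]
By \eqref{eq:unbounded} this is unbounded in $y$ for every $n$, contrary to Lemma~\ref{lem:hump}.

\smallskip\noindent\emph{Case 2: $\Omega$ is finite.}
Let $p\in C$ be the characteristic function of a point, so that $Cp=\mathbb Cp$. Each self-adjoint element of $pAp\subseteq D$ commutes with $C$, and hence lies in $C$. Therefore $pAp=\mathbb Cp$, and $v^*u=\langle u,v\rangle p$ defines an inner product on $Ap$.

Since $p(y-py)=0$, we have $S(p)T(y)=S(p)T(py)$. So \eqref{eq:unbounded} forces $pA$, and with it $Ap=(pA)^*$, to be infinite-dimensional. Choose an orthonormal sequence $p,g_1,g_2,\dots$ in $Ap$ and put $x_n=g_n^*$. Then $x_ng_m=\delta_{nm}p$ and $pg_n=x_np=0$. Consequently, for every $y\in A$,
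\[
 p(g_ny)=0,\qquad x_n(py)=0,\qquad (p+x_n)(py-g_ny)=0.
\]
Apply \eqref{eq:pair} to these three products and expand the last one. The cross terms vanish, leaving
\[
 S(x_n)T(g_ny)=S(p)T(py)=S(p)T(y)\qquad(y\in A).
\]
Again \eqref{eq:unbounded} contradicts Lemma~\ref{lem:hump}.

Hence $T$ is bounded. So is $T^{-1}$, because its graph is closed.

\smallskip\noindent\emph{Semisimplicity in case \textup{(a)}.}
The associative product $x\star y=T^{-1}(T(x)T(y))$ on $A$ is now known to be bounded, and $x\star y=0$ exactly when $xy=0$. If $uv=0$, then $(x\star u)\star v=x\star(u\star v)=0$, whence $(x\star u)v=0$. So Lemma~\ref{lem:balanced} applies both to $\star$ and, for fixed $x$, to $(u,v)\mapsto(x\star u)v$. The second application gives $(x\star(ay))v=(x\star a)yv$ for all $v\in A$, and $v$ can be cancelled. Together they yield
\begin{equation}\label{eq:star}
 (xa)\star y=x\star(ay)=(x\star a)y\qquad(x,a,y\in A).
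\end{equation}

Let $T(s)$ belong to the Jacobson radical of $B$, and put
\[
 t=s\star s^*,\qquad m=t\star t^*,\qquad w=tt^*m^*,\qquad h=mm^*.
\]
By \eqref{eq:star}, $w=s\star(s^*t^*m^*)$. Thus $T(w)$ lies in the radical, and so $\|T(w)^n\|^{1/n}\to0$. By \eqref{eq:star} again, $w\star y=t\star(t^*m^*y)=hy$ for all $y\in A$. Hence $T(w)^nT(h)=T(h^{n+1})$. As $h$ is positive,
\[
 \|h\|^{n+1}=\|h^{n+1}\|\le\|T^{-1}\|\,\|T(w)^n\|\,\|T(h)\|.
\]
Taking $n$th roots and letting $n\to\infty$ gives $h=0$, so $m=0$. Since the two products have the same zeros, we obtain $tt^*=0$, so $t=0$, and then $ss^*=0$, so $s=0$.
\end{proof}

The proof of boundedness used nothing about $S$ except its linearity and \eqref{eq:pair}. In case (b), the map $T$ is therefore a bounded bijection with bounded inverse even if $B$ is only a Banach algebra with an involution, continuous or not.

When $B$ is a $C^*$-algebra, Theorem~\ref{thm:main} makes the earlier structure theorems for bounded preservers applicable. They express $T$ as a weighted algebra isomorphism in case (a) and as a weighted $*$-isomorphism in case (b). That deduction is unchanged; see \cite[Corollary~4]{Wong}.

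\section*{Disclosure of AI Use}

This note, including its proofs, was produced by Claude, an AI system made by Anthropic.

\begin{thebibliography}{99}

\bibitem{ABEV} J. Alaminos, M. Bre\v sar, J. Extremera and A. R. Villena, \emph{Maps preserving zero products}, Studia Math. \textbf{193} (2009), 131--159.

\bibitem{AJ} J. Araujo and K. Jarosz, \emph{Biseparating maps between operator algebras}, J. Math. Anal. Appl. \textbf{282} (2003), 48--55.

\bibitem{BC} W. G. Bade and P. C. Curtis, Jr., \emph{Homomorphisms of commutative Banach algebras}, Amer. J. Math. \textbf{82} (1960), 589--608.

\bibitem{Brown} L. G. Brown, \emph{Some automatic continuity theorems for operator algebras and centralizers of Pedersen's ideal}, arXiv:1404.2897.

\bibitem{Jarosz} K. Jarosz, \emph{Automatic continuity of separating linear isomorphisms}, Canad. Math. Bull. \textbf{33} (1990), 139--144.

\bibitem{JW} J.-S. Jeang and N.-C. Wong, \emph{Weighted composition operators of $C_0(X)$'s}, J. Math. Anal. Appl. \textbf{201} (1996), 981--993.

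\bibitem{Johnson} B. E. Johnson, \emph{The uniqueness of the (complete) norm topology}, Bull. Amer. Math. Soc. \textbf{73} (1967), 537--539.

\bibitem{LTW} C.-W. Leung, C.-W. Tsai and N.-C. Wong, \emph{Linear disjointness preservers of $W^*$-algebras}, Math. Z. \textbf{270} (2012), 699--708.

\bibitem{LW} C.-W. Leung and N.-C. Wong, \emph{Zero product preserving linear maps of CCR $C^*$-algebras with Hausdorff spectrum}, J. Math. Anal. Appl. \textbf{361} (2010), 187--194.

\bibitem{LCLW} J.-H. Liu, C.-Y. Chou, C.-J. Liao and N.-C. Wong, \emph{Disjointness preservers of $AW^*$-algebras}, Linear Algebra Appl. \textbf{552} (2018), 71--84.

\bibitem{survey} J.-H. Liu, C.-Y. Chou, C.-J. Liao and N.-C. Wong, \emph{Linear disjointness preservers of operator algebras and related structures}, Acta Sci. Math. (Szeged) \textbf{84} (2018), 277--307.

\bibitem{Ringrose} J. R. Ringrose, \emph{Automatic continuity of derivations of operator algebras}, J. London Math. Soc. (2) \textbf{5} (1972), 432--438.

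\bibitem{Sinclair} A. M. Sinclair, \emph{Automatic Continuity of Linear Operators}, London Math. Soc. Lecture Note Ser. 21, Cambridge University Press, 1976.

\bibitem{Tsai} C.-W. Tsai, \emph{The orthogonality structure determines a $C^*$-algebra with continuous trace}, Oper. Matrices \textbf{5} (2011), 529--540.

\bibitem{Wong} N.-C. Wong, \emph{Automatic continuity of linear maps preserving zero products or range orthogonality in both directions}, arXiv preprint, November 2026.

\end{thebibliography}

\end{document}
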